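# Exact Bounds for the Decomposition and Typechecking of Tree Transducers with Visible and Invisible Pebbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelfriet, Hoogeboom and Samwel proved that a tree transducer with $k$ visible pebbles and any number of invisible ones is a composition of $k+2$ tree-walking transducers, and can be typechecked in $(k+3)$-fold exponential time. We lower the time bound to $(k+2)$-fold exponential for deterministic transducers, and prove both problems complete for their classes, even for a fixed transducer. We also determine the exact number of factors in the decomposition, for weak and strong pebbles, with and without determinism. In particular, the deterministic transducer with only invisible pebbles needs three deterministic factors. It follows that strong pebbles are more powerful than weak ones. Finally, matching $n$-ary MSO patterns requires exactly $n-2$ visible pebbles.

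## 1 Introduction

The pebble tree transducer of Milo, Suciu and Vianu [MSV] models XML transformations by a finite-state device that walks on its input tree and marks nodes with $k$ nested pebbles (V$_k$-PTT). Engelfriet, Hoogeboom and Samwel [EHS] added an unbounded supply of invisible pebbles (V$_k$I-PTT). Extending results of [EM] and [Eng09], they decomposed this transducer into $k+2$ tree-walking transducers without pebbles (TT's), and so typechecked it in $(k+3)$-fold exponential time. For *strong* visible pebbles, which can be lifted from a distance (V$_k^+$I-PTT), they needed $2k+2$ factors. They asked whether these bounds can be improved.

We answer this question for every $k$. Deterministic transducers can be typechecked one exponential faster (Theorem 5), and after this improvement all the bounds are exact (Theorems 8, 9 and 14). The table lists the least number of TT's into which every transducer of a family decomposes, and the least number of deterministic TT's for its deterministic members. An entry $j$ in the last two columns means that typechecking is complete for $j$-fold exponential time.

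| family | weight $m$ | TT's | det. TT's | typechecking | det. typechecking |
|---|---|---|---|---|---|
| V$_k$-PTT, $k\ge1$ | $k$ | $k+1$ | $k+1$ | $k+2$ | $k+1$ |
| V$_k$I-PTT, $k\ge1$ | $k+1$ | $k+2$ | $k+2$ | $k+3$ | $k+2$ |
| V$_k^+$-PTT, $k\ge1$ | $k$ | $k+1$ | $k+2$ | $k+2$ | $k+1$ |
| V$_k^+$I-PTT, $k\ge0$ | $2k+1$ | $2k+2$ | $2k+3$ | $2k+3$ | $2k+2$ |

The transducer with only invisible pebbles (I-PTT) is the case $k=0$ of the last row. Thus the inclusion $\mathsf{dTT}\circ\mathsf{dTT}\subseteq\mathsf{I\text{-}dPTT}$ is proper, which was also left open in [EHS].

Several other questions of [EHS] are settled along the way. The visible pebble hierarchy is proper for nondeterministic transducers (Theorem 9). Strong pebbles are more powerful than weak ones (Corollary 15), although for automata they are not [BSSS]. The $n-2$ visible pebbles used in [EHS] to match $n$-ary patterns are necessary, and some conjunctive queries cannot be programmed in the language TL of [MBPS], as conjectured in [EHS] (Theorem 16). We also reduce the 4-fold exponential bound for typechecking TL programs to the optimal 3-fold one, and to 2-fold for deterministic programs (Corollary 10).

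The upper bounds in the table, other than those of the last column, are due to [EM], [Eng09], [FM] and [EHS]. For the first two rows, it was known that $m$ deterministic factors do not suffice ([EM, Theorem 41] and [EHS, Section 15]); see also [KNP]. Compositions that realize functions are made deterministic in [EIM], so for these rows Theorem 9 is close to known results. The effect of determinism on typechecking macro tree transducers is studied in [NM].

Our hardness proof uses Stockmeyer's nested counters [Sto]. Lower bounds of this kind for pebble automata are in [GH] and [SS]. By [SS], inverse type inference, which is one exponential cheaper than typechecking, was already known to be optimal for weak pebbles [Eng09, EHS]. Separating machine classes through the time hierarchy theorem follows [Eng91]. The lower bound for deterministic factors combines a theorem of Bojańczyk and Colcombet [BC] with a pointer chasing argument in the style of [NW].

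## 2 Preliminaries

Results of [EHS] are cited by their numbers in the arXiv version. Relations are composed from left to right. Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-EXPTIME consists of the problems decidable in time $\exp_j(\mathrm{poly}(n))$. Hardness refers to polynomial time reductions.

**Trees and types.** Trees are ranked, with ranks written in unary. Unranked trees are given in the first-child/next-sibling encoding. A regular tree grammar has rules $X\to\sigma(X_1,\dots,X_r)$. We write DBA for deterministic bottom-up finite-state tree automaton. The *typechecking problem* asks, for a transducer $M$ and regular tree grammars $G_{\rm in}$ and $G_{\rm out}$, whether $\tau_M(L(G_{\rm in}))\subseteq L(G_{\rm out})$.

**Transducers.** A configuration consists of a state, a node of the input tree (the head position), and a stack of coloured pebbles lying on nodes. At most $k$ pebbles of the stack are visible. These are always observable, whereas an invisible pebble is observable only on top of the stack.

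A rule tests the state, the label and child number of the current node, and the observable pebbles on that node. It either changes state while staying, moving along an edge, dropping a pebble or lifting the top pebble, or it outputs a symbol of rank $r$ and branches into $r$ copies of the configuration, with new states, that produce the subtrees. A pebble can be lifted only at its own position, except that a strong visible pebble can be lifted from anywhere, without moving the head.

Computations start at the root with the empty stack, and $\tau_M$ is the resulting relation between input and output trees. A prefix $\mathsf d$ denotes determinism. A *path* of a TT is a sequence of configurations, beginning with an initial one, each of which is produced from its predecessor by a rule. At an output rule, a path follows one of the branches.

By a *family* $\mathcal F$ we mean a row of the table, for fixed $k$, with the *weight* $m\ge1$ listed there. The first two families are *weak* and the last two are *strong*. We use the following results.

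**Proposition 1.** *Let $\mathcal F$ have weight $m$.*

*(a) $\mathcal F\subseteq\mathsf{TT}^{m+1}$, by a polynomial time construction* [EHS, Theorems 5, 60 and 64].

*(b) $\mathsf d\mathcal F\subseteq\mathsf{dTT}^{m+1}$ if $\mathcal F$ is weak, and $\mathsf d\mathcal F\subseteq\mathsf{dTT}^{m+2}$ if it is strong* ([EM, Theorem 10] and [EHS, Theorems 55, 62 and 65]).

*(c) If $\mathcal F$ is weak, each of its transductions is $\tau_N\circ\tau'$, where $\tau'\in\mathsf{TT}^m$ and $N$ is a deterministic TT whose paths first descend from the root and then follow a simple path in the input tree.*

In (c), $N$ is the preprocessor of [Eng09, Theorem 5] and [EHS, Lemma 3]. The shape of its paths is immediate from its rules.

**Proposition 2** ([Eng09], [EHS, Proposition 6]). *For fixed $j$, given $j$ TT's with composition $\tau$ and a regular tree grammar $G$, a grammar for $\tau^{-1}(L(G))$ can be constructed in $j$-fold exponential time. In particular, the domain of $\tau$ is regular.*

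Consider binary trees whose leaves may be labelled $a$, all other labels being $b$. A node is *branching* if both its subtrees contain an $a$. Let $K_{\rm even}$ consist of the trees in which every $a$-leaf has an even number of branching ancestors.

**Proposition 3** [BC]. *No nondeterministic tree-walking automaton accepts $K_{\rm even}$.*

## 3 Typechecking

The algorithm of [EHS] spends one exponential on complementing $G_{\rm out}$. In this section we show that for a function this step can be merged with the first inverse type inference.

**Lemma 4.** *Fix $j\ge1$. Let TT's $M_1,\dots,M_j$ with composition $\tau$ and grammars $G_{\rm in},G_{\rm out}$ be given, such that every $\tau(t)$ is included in or disjoint from $L=L(G_{\rm out})$. Then typechecking can be done in $j$-fold exponential time.*

**Proof.** Let $K=\mathrm{dom}(\tau_{M_j})\setminus\tau_{M_j}^{-1}(L)$. A tree $t$ has an output outside $L$ if and only if $M_1,\dots,M_{j-1}$ can translate it into a tree of $K$. The if-direction is clear. Conversely, if $t$ has an output outside $L$, then all its outputs are outside $L$, and the last intermediate tree is in $K$.

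It therefore suffices to construct a grammar for $K$ in exponential time. We can then apply Proposition 2 to the other $j-1$ factors, intersect with $L(G_{\rm in})$, and test emptiness. The domain of $M_j$ has such a grammar by Proposition 2, so it remains to treat the complement of $\tau_{M_j}^{-1}(L)$.

Consider triples $(q,u,X)$ of a state of $M_j$, a node of its input tree, and a nonterminal of $G_{\rm out}$. A set $W$ of triples is *closed* if the following hold.

- If a move rule leads from $(q,u)$ to $(q',u')$ and $(q',u',X)\in W$, then $(q,u,X)\in W$.
- If a rule applicable in $(q,u)$ outputs $\delta$ and branches into $q_1,\dots,q_r$, if $X\to\delta(X_1,\dots,X_r)$ is a rule of $G_{\rm out}$, and if all $(q_i,u,X_i)$ are in $W$, then $(q,u,X)\in W$.

The least closed set consists of the triples for which $(q,u)$ and $X$ generate a common tree. Hence the input is outside $\tau_{M_j}^{-1}(L)$ if and only if some closed set contains no triple $(q_0,\mathrm{root},X_0)$ with $q_0$ and $X_0$ initial.

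Each closure condition concerns one node or one edge. So a grammar can guess $W$ and verify it, using nonterminals that record the label of a node $u$, its child number, and the set $\{(q,X)\mid(q,u,X)\in W\}$. This grammar can be constructed in exponential time. ∎

The hypothesis of Lemma 4 holds whenever $\tau$ is a function, even if the factors are nondeterministic. With Proposition 1(a) we obtain the improved upper bound.

**Theorem 5.** *In a family of weight $m$, the transducers that realize functions, and in particular the deterministic ones, can be typechecked in $(m+1)$-fold exponential time.*

## 4 Numerals

In this section we show how a transducer of weight $m$ compares very long strings. It outputs a Boolean formula, whose evaluation is left to the output type.

**Numerals.** Fix an alphabet $\Gamma\supseteq\{0,1\}$ of digits. A *numeral of level* $0$ is a leaf. A numeral of level $d\ge1$ is an unranked tree whose immediate subtrees are one or more numerals of level $d-1$. We identify a numeral with its root $x$, whose label contains its level and three digits $x.0$, $x.1$, $x.2$. We write $x'\in x$ if $x'$ is a child of $x$. For $f\in\{0,1,2\}$, let $w_f(x)$ be the string of the digits $x'.f$ of the children of $x$.

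For a parameter $\ell\ge1$, let $L_d=\exp_{d-1}(\ell)$. A numeral of level 1 is *proper* if it has $\ell$ children. A numeral of level $d\ge2$ is proper if its children are proper and their strings $w_0$ are all the binary strings of length $L_{d-1}$, in increasing order. Thus a proper numeral of level $d$ has $L_d$ children, each of which spells its own position. For proper $x,y$ of level $d\ge2$ it follows that

$$w_f(x)=w_g(y)\iff\forall y'\in y\ \exists x'\in x:\ x'.f=y'.g\ \wedge\ w_0(y')=w_0(x').\tag{1}$$

**Formulas.** An *$\ell$-formula* is a tree built from binary $\wedge$ and $\vee$, the constants true and false, and *tests* $\mathrm{in}(w;w_1,\dots,w_s)$. Here $s\ge1$, and $w,w_1,\dots,w_s$ are strings over $\Gamma$ of equal length at most $\ell+1$. Strings are written as monadic trees, and the list $w_1,\dots,w_s$ hangs along a spine below the second child of the test. A test is true if $w$ occurs in its list. A formula is *thin* if $s=1$ in all its tests. Long conjunctions and disjunctions are written as spines ending in true and false, respectively.

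**Lemma 6.** *(a) In time $2^{O(\ell)}$ one can construct a grammar that generates an $\ell$-formula if and only if it is true, and likewise for false. (b) In time $\mathrm{poly}(\ell)$ one can construct a grammar that generates a thin $\ell$-formula if and only if it is false.*

**Proof.** The connectives need only constantly many nonterminals. For a test, the grammar in (a) guesses $w$ and compares it with all the strings of the test. The grammar in (b) guesses a position and two different digits, and checks that $w$ and $w_1$ have these digits at that position. ∎

For a family of weight $m$ we use pebbles numbered $1,\dots,m$, dropped in that order. Without invisible pebbles, all are visible. In V$_k$I-PTT only pebble $m=k+1$ is invisible. In V$_k^+$I-PTT the odd pebbles are invisible and the $k$ even ones are visible.

**Lemma 7.** *In every family of weight $m$ there is a deterministic subroutine with the following behaviour, on inputs whose numerals of level 1 all have $\ell$ children. Let the head be on a numeral $y$ of level $d\ge1$, and let $x$ be a numeral of the same level. Assume that either*

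*(a) $d\le m+2$, the stack is empty, and a fixed deterministic walk leads from $y$ to $x$; or*

*(b) $d\le m+1$, and pebble 1 lies on $x$ and is on top of the stack, with only invisible pebbles below it.*

*Then the subroutine outputs an $\ell$-formula $\mathrm{Eq}^{f,g}(x,y)$. If $x$ and $y$ are proper, this formula is true if and only if $w_f(x)=w_g(y)$.*

**Proof.** The subroutine follows (1), exchanging the roles of the two numerals at each level. In a general call, the top pebble $i$ lies on $x$. Case (a) counts as $i=0$; there the subroutine reaches $x$ by returning to $y$ and following the fixed walk.

For $d=1$ it outputs $\mathrm{in}(w_g(y);w_f(x))$. For $d=2$ it outputs the conjunction, over $y'\in y$, of the test whether the string $(y'.g)\,w_0(y')$ occurs in the list of all $(x'.f)\,w_0(x')$ with $x'\in x$. In both cases the branch that produces the list first goes to $x$, which is possible because the top pebble is observable. No pebble is dropped.

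For $d\ge3$ it outputs a conjunction over $y'\in y$. In the branch for $y'$ it stores $y'.g$ in its state, drops pebble $i+1$ on $y'$, and goes to $x$. There it outputs the disjunction of $\mathrm{Eq}^{0,0}(y',x')$ over all $x'\in x$ with $x'.f=y'.g$. These are recursive calls of level $d-1$, with the top pebble on $y'$. Altogether $d-2$ further pebbles are used, so $m$ pebbles suffice in both cases.

The step "go to $x$" is a depth-first search if pebble $i$ is visible. If pebble $i$ is invisible, it has just been hidden. This happens only in V$_k^+$I-PTT, where pebble $i+1$ is then strong. In that case the subroutine traverses the input and outputs

$$\bigvee_v\,(\chi_v\wedge\Phi_v),$$

where $v$ ranges over all numerals of level $d$. The branch for $\Phi_v$ continues as if $v$ were $x$. The branch for $\chi_v$ lifts pebble $i+1$ from a distance, which makes pebble $i$ observable, and outputs true or false according to whether it lies on $v$. Hence the disjunction has the value of $\Phi_x$.

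All branches terminate, because the level decreases in each call. Correctness follows from (1) by induction on $d$. ∎

The last construction explains the weight $2k+1$: a strong pebble gives access to the invisible pebble beneath it.

## 5 Lower Bounds

We now prove that the bounds for typechecking are exact, and deduce the same for the decomposition.

**Theorem 8.** *For a family of weight $m$, typechecking is $(m+2)$-EXPTIME-complete, and for its deterministic transducers it is $(m+1)$-EXPTIME-complete. In both cases hardness holds for one fixed transducer.*

**Proof.** The upper bounds are Theorem 5 and, for arbitrary transducers, Propositions 1(a) and 2 after complementing $G_{\rm out}$.

Let $j\in\{m+1,m+2\}$. By [CKS], we can fix an alternating one-tape Turing machine $A$ that accepts a $j$-EXPTIME-complete language in space $\exp_{j-1}(p(|z|))$ on input $z$, for a polynomial $p$ with $p(n)\geq n+2$. Its configurations are strings over a digit alphabet $\Gamma$, and every nonhalting configuration has a first and a second successor. Put $\ell=\lceil\log_2p(|z|)\rceil$ if $j=m+1$, and $\ell=p(|z|)$ if $j=m+2$. In both cases the configurations fit in strings of length $L_{m+2}$.

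*The input type.* An input consists of a finite unranked tree of *computation nodes*. Each computation node $v$ has a numeral $x_v$ of level $m+2$ as its first child. Its other children are computation nodes, each marked 1 or 2. The grammar $G_{\rm in}$ requires the following.

1. Every numeral of level 1 has $\ell$ children.
2. For every numeral $x$ of level $1,\dots,m+1$, the string $w_0(x)$ is binary. It is all zeros if $x$ is a first sibling, and it is all ones if and only if $x$ is a last sibling. If $x$ is not last, then $w_1(x)$ is the binary successor of $w_0(x)$.
3. Every $w_0(x_v)$ is a configuration, and at the root it is the initial one for $z$, padded with blanks. If it is accepting, $v$ has no computation child. Otherwise it is existential and $v$ has one, or it is universal and $v$ has one with each mark. If $v$ has a child marked $i$, then $w_i(x_v)$ is the $i$-th successor of $w_0(x_v)$.

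The strings $w_0(x),w_1(x),w_2(x)$ are written in parallel on the children of $x$, so a finite automaton can compare them. Hence $G_{\rm in}$ can be constructed in time polynomial in $\ell+|z|$.

*The transducer.* The deterministic transducer $M$ traverses the input and, using Lemma 7(a), outputs the conjunction of

- $\mathrm{Eq}^{1,0}(x,y)$, for all consecutive siblings $x,y$ of level $1,\dots,m+1$, and
- $\mathrm{Eq}^{i,0}(x_v,x_{v'})$, for every computation child $v'$ of $v$ with mark $i$.

It does not depend on $z$ or $\ell$.

Suppose that its output on some $t\in L(G_{\rm in})$ is true. The numerals of level 1 are proper. If those of level $d\le m+1$ are proper, their comparisons are correct, so by condition 2 every list of such siblings counts from $0$ to $2^{L_d}-1$. Thus the numerals of level $d+1$ are proper too. So all comparisons are correct, and by condition 3, $t$ describes an accepting computation tree of $A$ on $z$. Conversely, an accepting computation tree, written with proper numerals, is an input with true output.

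*The output type.* For $j=m+1$, let $G_{\rm out}$ be the grammar for false formulas of Lemma 6(a). It can be constructed in time $2^{O(\ell)}=\mathrm{poly}(|z|)$, and $M$ typechecks if and only if $A$ rejects $z$.

For $j=m+2$, change $M$ into $M'$, which outputs just one nondeterministically chosen member of the list of each test. Its outputs are thin. As formulas are monotone, some output of $M'$ on $t$ is true if and only if the output of $M$ is true. Take $G_{\rm out}$ from Lemma 6(b). Again it can be constructed in polynomial time, and $M'$ typechecks if and only if $A$ rejects $z$. Since $j$-EXPTIME is closed under complement, this proves hardness. ∎

**Theorem 9.** *If $\mathcal F$ has weight $m$, then $\mathsf d\mathcal F\not\subseteq\mathsf{TT}^m$. Consequently $\mathsf{V}_k\mathsf{I\text{-}PTT}\subsetneq\mathsf{V}_{k+1}\mathsf{I\text{-}PTT}$ for every $k\ge0$.*

**Proof.** Take the fixed deterministic transducer $M$ of Theorem 8. If $\tau_M$ were in $\mathsf{TT}^m$, Lemma 4 would put an $(m+1)$-EXPTIME-hard problem in $m$-EXPTIME, contradicting the time hierarchy theorem. For the second statement, V$_{k+1}$I-PTT has weight $k+2$, while $\mathsf{V}_k\mathsf{I\text{-}PTT}\subseteq\mathsf{TT}^{k+2}$. ∎

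**TL programs.** A pebble forest transducer (PFT) is a PTT whose output rules can also concatenate forests and produce the empty forest. The I-PFT has the same power as TL, and the I-PTT the same as ranked TL, with or without determinism [EHS, Theorem 46]. In a TL$^{\rm DB}$ program the MSO formulas are given by DBA's. The next result improves [EHS, Theorem 41].

**Corollary 10.** *Typechecking is 3-EXPTIME-complete for TL$^{\rm DB}$ programs, and 2-EXPTIME-complete for deterministic ones.*

**Proof.** For hardness, translate the two fixed I-PTT's of Theorem 8 into fixed programs.

For the upper bounds, the proof of [EHS, Theorem 41] converts a program in polynomial time into an I-PFT with tests. A test applies a DBA to the input tree decorated with the head position and the observable pebbles. We remove these tests in polynomial time.

The transducer guesses the outcome of a test and splits off a branch that verifies it and outputs the empty forest. This branch guesses the transition of the DBA at the current node. It sends a copy of itself to each neighbour, carrying the state guessed for the connecting edge. Each copy guesses a consistent transition at its node and continues away from the original head position. At the root, the guessed outcome is checked. No pebble is dropped, so the decoration remains observable.

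The resulting I-PFT is an I-PTT followed by a flattening map [EHS, proof of Lemma 33], for which inverse images can be computed in polynomial time [Eng09, Lemma 4]. Theorem 8 now gives the 3-fold bound. For a deterministic program, all outputs of the I-PTT on a given input flatten to the same forest. So Lemma 4 applies, with $j=2$. ∎

## 6 Deterministic Decomposition

In this section we show that the strong families need $m+2$ deterministic factors. The witness evaluates a chain of Horn programs, in an order that depends on the input. The last $m$ factors can carry too little information to reorder this evaluation, so the first factor must visit the programs in the correct order. But a deterministic TT cannot recognize that order, and it cannot try all orders without looping.

We first bound the information carried by $m$ factors. For the existence of uniformizers, cf. [EIM, Section 7].

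**Lemma 11.** *Every $\tau\in\mathsf{TT}^j$, $j\ge1$, contains a function $\hat\tau$ with the same domain such that, for every DBA $B$ with $n$ states, $\hat\tau^{-1}(L(B))$ has a DBA with $\exp_j(\mathrm{poly}(n))$ states.*

**Proof.** Let first $\tau=\tau_M$ for a TT $M$. An *annotation* of an input tree adds to each label an initial state and a partial map from states to rules. Let $M'$ be the deterministic TT that starts in the state written at the root and follows the annotated rules.

Every tree in the domain of $M$ has an annotation in the domain of $M'$: in each configuration, choose the first rule of a shortest computation that produces an output. The domain of $M'$ is regular. Hence so is the set $R$ of its members whose annotation is lexicographically least, in pre-order, for the underlying tree, because this condition is MSO definable. Let $\hat\tau(t)$ be the output of $M'$ on the unique annotation of $t$ in $R$.

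Let $Q$ and $P$ be the state sets of $M'$ and $B$. For an annotated tree $s$, a nonzero child number and a state $q$, run $M'$ from the root of $s$, stopping each branch when it moves up out of $s$. If this terminates, the result is an output tree with states at some leaves. Record the set of these states and the map $P^Q\to P$ that the tree induces in $B$; otherwise record failure. Also record whether $s$ belongs to $K=\tau_{M'}^{-1}(L(B))$.

By induction on computations, trees with the same records are interchangeable in every context, as regards membership in $K$. By the Myhill–Nerode theorem, $K$ has a DBA $B'$ with $n'=2^{\mathrm{poly}(n)}$ states.

Now fix a DBA $A$ for $R$. For an unannotated tree $s$, and for each state of $A$ that is reached by exactly one annotation of $s$, record the state of $B'$ on that annotation. There are at most $(n'+1)^{|A|}$ such records. If $s$ is a subtree of $t$ and $t$ has an annotation in $R$, then its restriction to $s$ is the only annotation of $s$ with that $A$-state. Otherwise $R$ would contain two annotations of $t$. So trees with the same record are interchangeable for $\hat\tau^{-1}(L(B))$, which settles $j=1$.

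For $\tau=\tau_1\circ\tau'$, restrict $\tau_1$ to outputs in the regular domain of $\tau'$, by a product construction. Then compose the functions obtained for this TT and, by induction, for $\tau'$. ∎

**Programs.** Fix a strong family of weight $m$, and let $\Gamma=\{0,1\}$. Through $w_0$, a proper numeral of level $m+1$ denotes a number below $D=\exp_{m+1}(\ell)$. A *program* is an unranked tree listing clauses $a\leftarrow Z$, each consisting of such a numeral $a$ and a nonempty list $Z$ of such numerals. For a set $S$ of numbers, let

$$P(S)=\{a\mid P\text{ has a clause }a\leftarrow Z\text{ with }Z\subseteq S\}.$$

The *identity program* has the clauses $a\leftarrow a$ for all $a<D$.

A *test tree* is a tree over the alphabet of $K_{\rm even}$ in which every node has a program as an additional last child. It is *positive* if, without its programs, it belongs to $K_{\rm even}$. The inputs of our transducer are the trees

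$$t::=\mathsf{stop}(P)\ \mid\ \mathsf{fork}(s,t_1,t_2),$$

where $P$ is a program and $s$ a test tree. The *route* of $t$ lists its stops depth-first, taking $t_1$ before $t_2$ at a fork if $s$ is positive, and $t_2$ before $t_1$ otherwise.

**The guide.** The route can be followed by a deterministic automaton, the *guide*, that walks outside the programs and has a single marker. It can sense the marker on the current node, and it can *mark* the current node, which removes the marker from its old position.

Whenever the guide arrives at a fork, from above or from the subtree $t_1$ or $t_2$, it evaluates the test tree. To do so it traverses that tree depth-first, keeping in its state the parity of the number of branching ancestors. To find out whether a node is branching, it marks the node and searches its two subtrees. Apart from nodes of test trees, the guide marks only the stops, once each, in the order of the route. It then halts.

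Let $v_1,\dots,v_e$ be the sequence of marked nodes, with programs $P_1,\dots,P_e$. Let $S_{e+1}$ be the set of even numbers below $D$, and let $S_j=P_j(S_{j+1})$.

**The witness.** We define a deterministic transducer $M$ of the family whose output is an $\ell$-formula that is true if and only if $0\in S_1$. It simulates the guide. When the guide marks $v_j$, and pebble 1 lies on a numeral $a$, it outputs

$$\Phi_j(a)=\bigvee_{(a'\leftarrow Z)\in P_j}\Big(\mathrm{Eq}^{0,0}(a,a')\wedge\bigwedge_{b\in Z}\Phi_{j+1}(b)\Big),$$

using Lemma 7(b). For $j=1$ there is no pebble yet, and the comparison is replaced by the truth value of $a'=0$.

To produce $\Phi_{j+1}(b)$, the transducer walks to $b$, moves pebble 1 there, returns to $v_j$, and resumes the guide. If pebble 1 is invisible, moving it means dropping a new one. If it is strong, it is lifted from a distance and dropped again. The marker is on a node exactly when pebble 1 is observable in the program of that node, which $M$ checks by a search. When the guide halts, $M$ goes to pebble 1 and outputs whether its numeral is even.

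By downward induction, $\Phi_j(a)$ is true if and only if $a\in S_j$. So $M$ behaves as required.

For a deterministic TT $N$ with state set $Q$, define the *behaviour* $\beta(s)\subseteq Q\times Q$ of a tree $s$, regarded as a first child. It contains $(q,q')$ if some branch of $N$, started in $q$ at the root of $s$, first leaves $s$ in state $q'$.

**Lemma 12.** *Suppose that $\tau_M=\tau_N\circ\tau'$, with $N$ a deterministic TT and $\tau'\in\mathsf{TT}^m$. Then there are $\ell$ and a program $P$ with the following property. Let $t$ be an input with at least two stops, in which all stops carry $P$ and all nodes of test trees carry the identity program. Then some path of $N$ on $t$ visits the roots of the programs of all stops in the order of the route.*

**Proof.** By Lemma 6(a) and the subset construction, a DBA with $\exp_2(O(\ell))$ states recognizes truth of $\ell$-formulas. Apply Lemma 11 to $\tau'$. Since $\tau_M$ is a function, we obtain a DBA $B$ with $\exp_{m+2}(O(\ell))$ states that accepts $\tau_N(t)$ if and only if $\tau_M(t)$ is true. Put

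$$C=|Q|^2+|Q|\log_2|B|,\qquad E=2^{D/2}.$$

Then $\log_2C\le\exp_m(O(\ell))$, whereas $\log_2E=\exp_m(2^\ell)/2$. Fix $\ell$ so large that $E>2^{|Q|^2}C$.

*Functions as programs.* For $y<E$, with bits $y_0,y_1,\dots$ starting at the least significant one, let

$$c(y)=\{2i+y_i\mid 0\le i<D/2\}.$$

These sets are pairwise incomparable. The set $c(0)$ consists of the even numbers, and $0\in c(y)$ if and only if $y$ is even. For a function $f$ from $\{0,\dots,E-1\}$ to itself, let $P_f$ have the clauses $a\leftarrow c(y)$ for all $y$ and all $a\in c(f(y))$. Then $P_f(c(y))=c(f(y))$.

There is a set $U$ of at least $2^{-|Q|^2}E^E$ functions whose programs all have the same behaviour. Let $P$ be one of these programs.

Let $t$ be as in the statement. Let $u_r,\dots,u_1$ be the roots of the programs of its stops, in the order of the route. For $f_1,\dots,f_r\in U$, replace the program at $u_i$ by $P_{f_i}$. On the resulting tree, the output of $M$ is true if and only if

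$$f_r(\cdots f_1(0)\cdots)\ \text{ is even.}\tag{2}$$

*The dependency graph.* Form a graph on the configurations of $N$ that are not strictly below any $u_i$. A configuration at $u_i$ has edges to the configurations at its parent given by the common behaviour. Every other configuration has edges to those produced by its rule. Let $H$ be the part reachable from the initial configuration. It does not depend on $f_1,\dots,f_r$, and its paths expand to paths of $N$.

Since $N$ is deterministic and has an output, $H$ is acyclic and each vertex generates an output tree. The *value* of a vertex is the state of $B$ on that tree. It is determined by the values of its successors, together with $f_i$ if the vertex is at $u_i$. The value of the initial vertex determines the truth of (2).

Let $\lambda(X)$ be the largest $i\ge0$ such that some path of $H$ starting at $X$ visits $u_i,\dots,u_1$ in that order. We must show that $\lambda=r$ for the initial vertex. Suppose not. Let *phase* $i$, for $1\le i\le r$, consist of the vertices with $\lambda=i-1$. No vertex of phase $i$ is at $u_i$, since it would then have $\lambda\ge i$. Moreover, $\lambda$ does not increase along edges. We can therefore process the vertices phase by phase, each after its successors.

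*The adversary.* We maintain nonempty sets $U_1,\dots,U_r$, initially $U$, such that all processed values are constant on $U_1\times\dots\times U_r$. To process a vertex at $u_j$, restrict $U_j$ to the functions that give its most frequent value. Other vertices need no restriction.

There are at most $|Q|$ vertices at $u_j$. So these restrictions leave $|U_j|\ge2^{-C}E^E$. Call $y$ *free for* $U_j$ if $\{f(y)\mid f\in U_j\}$ has more than $E/2$ elements. Each point that is not free halves the trivial bound $E^E$ on $|U_j|$. Hence at most $C$ points are not free.

Between the phases we also fix functions. At the start of phase $i$, the sets $U_1,\dots,U_{i-1}$ will be singletons, which determine $y^{(i-1)}=f_{i-1}(\cdots f_1(0)\cdots)$. The set

$$Y_i=\{f(y^{(i-1)})\mid f\in U_i\}$$

will have more than $C$ elements, and more than $E/2$ if $i>1$. For $i=1$ this holds because $|Y_1|\ge2^{-|Q|^2}E>C$.

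Phase $i$ does not change $U_i$. If $i<r$, then after this phase some $y^{(i)}\in Y_i$ is free for $U_{i+1}$. Reduce $U_i$ to one function that maps $y^{(i-1)}$ to $y^{(i)}$. Then $|Y_{i+1}|>E/2>C$, as required.

After phase $r$, all values are constant on the remaining product, and so is the truth of (2). But $Y_r$ has more than $E/2$ elements, so it contains both an even and an odd number. This is a contradiction. ∎

A *depth-first order* of the leaves of a binary tree is their left-to-right order after exchanging the subtrees of some nodes.

**Lemma 13.** *A string that contains, as subsequences, all depth-first orders of the complete binary tree of height $n$ has length at least $3^n$.*

**Proof.** Call such a string universal for the tree. The case $n=0$ is trivial. Let $w$ be universal for a tree with subtrees $T_1,T_2$. Write $w=w'w''$, where $w'$ is the shortest prefix that is universal for both subtrees. For one of them, say $T_1$, some order $o_1$ is not a subsequence of any proper prefix of $w'$. For every order $o_2$ of $T_2$, the string $o_1o_2$ is a subsequence of $w$, so $o_2$ is a subsequence of $w''$.

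By induction, $w'$ contains at least $3^{n-1}$ occurrences of leaves of each subtree, and $w''$ contains at least $3^{n-1}$ occurrences of leaves of $T_2$. ∎

**Theorem 14.** *If $\mathcal F$ is a strong family of weight $m$, then $\mathsf d\mathcal F\not\subseteq\mathsf{dTT}\circ\mathsf{TT}^m$. In particular, $\mathsf{I\text{-}dPTT}\not\subseteq\mathsf{dTT}\circ\mathsf{dTT}$.*

**Proof.** Suppose that $\tau_M=\tau_N\circ\tau'$ as in Lemma 12, and take $\ell$ and $P$ from that lemma. All test trees below carry identity programs, so we may identify them with trees over the alphabet of $K_{\rm even}$.

We claim that there are a positive $s$ and a nonpositive $s'$ with $\beta(s)\subseteq\beta(s')$. Otherwise,

$$K_{\rm even}=\{s'\mid\beta(s)\subseteq\beta(s')\text{ for some positive }s\}.$$

For fixed $q$ and $q'$, a nondeterministic tree-walking automaton can check that $(q,q')\in\beta(s')$. It follows a branch of $N$, using a finite table for excursions into the fixed identity program. There are finitely many behaviours, and the languages of these automata are closed under finite union and intersection. So such an automaton would accept $K_{\rm even}$, contradicting Proposition 3.

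Choose $n$ with $3^n>|Q|2^n$. Consider the inputs whose forks and stops form the complete binary tree of height $n$, with $P$ at every stop and $s$ or $s'$ at every fork. Their routes are all the depth-first orders. Let $t^*$ be the input that has $s'$ at every fork.

For each of these inputs, Lemma 12 provides a path of $N$ that follows its route. Since $\beta(s)\subseteq\beta(s')$, every excursion of that path into $s$ can be replaced by an excursion into $s'$ with the same entry and exit states. Thus, on the single tree $t^*$, the transducer $N$ has a path for every depth-first order.

As $N$ has an output on $t^*$, its reachable configurations form an acyclic graph. List them in topological order, and write down a stop for each configuration at the root of that stop's program. The resulting string contains all depth-first orders as subsequences, and has length at most $|Q|2^n$. This contradicts Lemma 13. ∎

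Together with Proposition 1 and Theorems 8 and 9, this proves every entry of the table. The same witness separates strong from weak pebbles.

**Corollary 15.** *For every $k\ge1$,*

$$\mathsf V_k^+\text{-}\mathsf{dPTT}\not\subseteq\mathsf V_k\text{-}\mathsf{PTT}\quad\text{and}\quad\mathsf V_k^+\mathsf{I\text{-}dPTT}\not\subseteq\mathsf V_{2k}\mathsf{I\text{-}PTT}.$$

**Proof.** In each case the two families have the same weight, and the second is weak. By Proposition 1(c), an inclusion would put the first deterministic class in $\mathsf{dTT}\circ\mathsf{TT}^m$, contradicting Theorem 14. ∎

## 7 Pattern Matching

For an MSO formula $\phi(z_1,\dots,z_n)$, the transduction $\tau_\phi$ outputs the list of all trees $\mu(t|_{u_1},\dots,t|_{u_n})$ with $t\models\phi(u_1,\dots,u_n)$, in lexicographic document order. For $n\ge2$ it is realized by a deterministic V$_{n-2}$I-PTT [EHS, Theorem 29]. In this section we show that no visible pebble can be saved.

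**Theorem 16.** *For every $n\ge3$ there is a conjunction $\phi(z_1,\dots,z_n)$ of MSO formulas, each with at most two free variables, that cannot be matched by any V$_{n-3}$I-PTT or V$_{n-3}$I-PFT, even a nondeterministic one. In particular, some ternary conjunctive query cannot be programmed in TL.*

**Proof.** Consider inputs $\#(x,y)$, where $\#$ has rank 2 and $x,y$ are encoded proper numerals of level $n+1$, with $\Gamma=\{0,1\}$. We extend each label to tell whether the node is a last sibling, whether its parent is, and what digit $.0$ its parent has.

The formula $\phi$ says that $z_1$ is a child of $y$, that $z_2$ is a grandchild of $x$, and that $z_{i+1}$ is a grandchild of $z_{i-1}$ for $2\le i<n$. Let $p_i$ be the parent of $z_{i+1}$. Applying (1) repeatedly, we see that $w_0(x)=w_0(y)$ if and only if

$$\forall z_1\in y\ \exists p_1\in x\ \forall z_2\in p_1\ \exists p_2\in z_1\ \cdots\ \forall z_n\in p_{n-1}:\ \psi.\tag{3}$$

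Here $\psi$ says that $p_i.0=z_i.0$ for all $i<n$, and that the string $(z_n.0)\,w_0(z_n)$ equals $(u.0)\,w_0(u)$ for some $u\in z_{n-1}$. Moving the quantifiers to the front is allowed because their ranges are nonempty.

The matches of $\phi$ are exactly the assignments to the variables of (3), in the order in which nested loops enumerate them. So a grammar $G$ of size $2^{O(\ell)}$ can evaluate (3) on the output list. It keeps one bit for each quantifier. The root labels of the printed subtrees tell which loops end at the current match, and supply the digits. The last conjunct of $\psi$ is evaluated by guessing a string of length $\ell+1$, as in Lemma 6(a). The same works when the matches are output as a forest.

Suppose that a V$_{n-3}$I-PTT or V$_{n-3}$I-PFT matches $\phi$. For these transducers, inverse images can be computed in $(n-1)$-fold exponential time [EHS, Theorems 8 and 34]. Hence $\tau_\phi^{-1}(L(G))$ has a grammar $G'$ of size $\exp_n(O(\ell))$.

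Choose one numeral $x$ for each of the $\exp_{n+1}(\ell)$ possible strings $w_0(x)$. Then $G'$ generates every $\#(x,x)$. For large $\ell$, the derivations for two different numerals $x,y$ start with the same rule. So $G'$ also generates $\#(x,y)$, although (3) is false for this input. This is a contradiction. ∎

The bound remains valid if the transducer may choose the order of the variables that determines the lexicographic order. Let the root label contain a permutation, and let $\phi$ impose the above conditions on the correspondingly permuted variables. This is still a conjunction of formulas with at most two free variables, and the proof applies to every order on the inputs with a suitable root label.

## 8 Conclusion

The number of factors and the complexity of typechecking are now known exactly for all four families. A weak visible pebble costs one exponential. In the presence of invisible pebbles a strong one costs two, and determinism saves one exponential overall.

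Corollary 15 shows that $2k$ weak pebbles cannot replace $k$ strong ones when invisible pebbles are available. We have not determined whether some larger number can. We also leave open two questions of [EHS]: whether every V$_k$I-PTT that realizes a function has an equivalent deterministic one with the same $k$, and whether the least number of visible pebbles needed for a given deterministic transduction is computable.
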